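# Computing Elementary Symmetric Polynomials Modulo Composites by Summing over Residue Classes

Claude

*Autonomous unpublished manuscript*

**Abstract**

Grolmusz proved that, modulo an integer $m$ with $r\ge 2$ distinct prime divisors, a so-called a-strong representation of the elementary symmetric polynomial $S_n^k$ has a homogeneous depth-3 circuit of size $\exp(\exp(O(k))\sqrt[r]{\log n}\,\log\log n)$. We give a short, self-contained proof. The circuit is a single formula whose linear forms are sums of variables over residue classes. The Vandermonde product reduces its correctness, for all $k$ at once, to one lemma about a single integer. The proof also replaces $\exp(O(k))$ by a polynomial in $k$, contains Grolmusz's sharper bound for $k=2$, and does not need $m$ to be coprime to $k!$.

## 1 Introduction

Arithmetic modulo 6 can do things that arithmetic modulo a prime cannot. Two well-known examples are the low-degree polynomial for the OR function due to Barrington, Beigel and Rudich [BBR94], and the large set systems with restricted intersections due to Grolmusz [Gro00]. This note concerns a third example, found in [Gro02]: the computation of

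$$S_n^k(x)=\sum_{1\le i_1<\cdots<i_k\le n}x_{i_1}x_{i_2}\cdots x_{i_k}$$

with very few multiplications.

The model is the $\Sigma\Pi\Sigma$ circuit, a sum of products of linear forms. Its size is its number of gates, where each linear form is one gate. Our circuits are *homogeneous*: every product has $k$ factors, and no factor has a constant term. They are also *multilinear*: the factors of a product have no variable in common.

Exact computation in this model is expensive. Graham and Pollak [GP72] showed that $n-1$ complete bipartite graphs are needed to partition the edges of the complete graph on $n$ vertices. Radhakrishnan, Sen and Vishwanathan [RSV00] studied the corresponding question for $S_n^2$ over various fields, where the answer is again linear in $n$. Nisan and Wigderson [NW97] proved that, over the rationals, homogeneous circuits for $S_n^k$ have size $n^{\Omega(k)}$ for fixed $k$.

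Grolmusz [Gro02] reached size $n^{o(1)}$ by asking each coefficient to be correct modulo only one of the prime powers in $m$. He starts with a cover of a $k$-dimensional matrix by boxes, obtained from digit expansions for $k=2$ and from a perfect hash family in general. He then transforms the cover with the polynomial of [BBR94], using modulus amplification [BT94] for prime powers. The case $k=2$ amounts to constructing a matching vector family, and it has had several later treatments, for example [Kut02], [DGY11] and, for $m=6$, [HY26, Lemma A.1]. For general $k$ we know of no proof other than Grolmusz's.

We write the circuit down directly, as formula (4) below. We need no covers or transformations of covers, no existence theorem for hash families, no modulus amplification, and no separate construction for $k=2$. Apart from the Chinese remainder theorem and the binomial theorem, we use only Chebyshev's estimate that the $u$-th prime is $O(u\log u)$ [HW79, Theorem 9].

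Several of the underlying ideas are known. Counting the maps that separate a tuple of indices is the plan of [Gro02]. Testing a count modulo one power of each prime divisor of $m$ is the idea of [BBR94]. Separating integers by a prime that does not divide the product of their differences comes from Fredman, Komlós and Szemerédi [FKS84]. The divisibility (3), which we prove in a few lines, is a crude form of results of Weisman [Wei77] and Wilson [Wil06]. Our contribution is the reduction of the whole theorem to the one-variable Lemma 6, and the resulting formula.

### 1.1 The a-strong representation of polynomials

Throughout, $m=p_1^{e_1}\cdots p_r^{e_r}$ is fixed, with distinct primes $p_j$, and the constants in $O(\cdot)$ depend only on $m$. We write $Z_m$ for the integers modulo $m$ and $[n]$ for $\{1,\dots,n\}$. Logarithms are binary.

**Definition 1 ([Gro02])** *Let $f=\sum_I a_Ix_I$ and $g=\sum_I b_Ix_I$ be multilinear polynomials over $Z_m$, where $x_I=\prod_{i\in I}x_i$. We call $g$ an* a-strong representation *of $f$ if, for every $I$, the congruence $b_I\equiv a_I \pmod{p_j^{e_j}}$ holds for at least one $j$, and $b_I\equiv 0\pmod{p_j^{e_j}}$ for each $j$ for which it fails.*

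Call an element of $Z_m$ *admissible* if it is 0 or 1 modulo every $p_j^{e_j}$, and 1 modulo at least one of them. When all coefficients of $f$ are 0 or 1, the definition says that each 0 must stay 0, and each 1 may be replaced by any admissible element.

**Example 2** *The admissible elements are $1,3,4$ for $m=6$, and $1,4,9$ for $m=12$.*

## 2 Our Constructions

Besides $S_n^k(x)$ we consider its version in $k$ separate sets of variables,

$$S_n^k(x^1,\dots,x^k)=\sum_{\substack{i_1,\dots,i_k\in[n]\\ \text{pairwise distinct}}}x^1_{i_1}x^2_{i_2}\cdots x^k_{i_k}.$$

We state the quadratic case first. It contains Theorem 4 and Corollaries 5 and 6 of [Gro02]. (All comparisons refer to the arXiv version of that paper.)

**Theorem 3** *For $n\ge4$, both $S_n^2(x,y)$ and $S_n^2(x)$ have a-strong representations modulo $m$ with homogeneous multilinear $\Sigma\Pi\Sigma$ circuits of size*

$$\exp\Big(O\Big(\sqrt[r]{\log n\,(\log\log n)^{r-1}}\Big)\Big).$$

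**Corollary 4** *There is an explicit list of complete bipartite graphs on subsets of $[n]$, of length obeying the same bound, such that the number of graphs containing any given edge of the complete graph is admissible modulo $m$.*

Theorem 3 is the case $k=2$ of the main theorem.

**Theorem 5** *Let $n\ge k\ge2$ and $K=k^2\log n$. Each of the polynomials*

*(i) $S_n^k(x^1,\dots,x^k)$,*

*(ii) $S_n^k(x)$*

*has an a-strong representation modulo $m$ with an explicit homogeneous multilinear $\Sigma\Pi\Sigma$ circuit of size*

$$\exp\Big(O\Big(k\sqrt[r]{K(\log K)^{r-1}}\Big)\Big).$$

For $n\ge4$ we have $\log K\le 2k\log\log n$, so the size is at most

$$\exp\Big(O\Big(k^3\sqrt[r]{\log n\,(\log\log n)^{r-1}}\Big)\Big).$$

Thus (i) implies Theorem 7 of [Gro02], and (ii) implies its Corollary 8 without the hypothesis $\gcd(m,k!)=1$. For $r\ge2$, Theorem 5 gives size $n^{o(1)}$ whenever $k=o\big((\log n/\log\log n)^{1/4}\big)$. The sublinear range in [Gro02] is $k<c\log\log n$.

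### 2.1 The construction for $S_n^2$

Split the variables $x_i$ and $y_{i'}$ according to their indices modulo $M$, and sum each class. Multiply the $x$-sum of class $a$ by the $y$-sum of class $b$ whenever $b-a$ is coprime to $M$. These products, at most $M^2$ in number, produce exactly the monomials $x_iy_{i'}$ with $\gcd(M,i'-i)=1$.

Now do this for $M=2,\dots,L$, and add the results with weights $\lambda_M\in Z_m$. The coefficient of $x_iy_{i'}$ is then $F(i'-i)$, where

$$F(z)=\sum_{\substack{2\le M\le L\\ \gcd(M,z)=1}}\lambda_M. \tag{1}$$

Whatever the weights are, $F(0)=0$. It remains to make the other values admissible while keeping $L$ small.

**Lemma 6** *For every integer $N\ge16$ there are an integer*

$$L=\exp\Big(O\Big(\sqrt[r]{\log N\,(\log\log N)^{r-1}}\Big)\Big)$$

*and explicit weights $\lambda_2,\dots,\lambda_L\in Z_m$ such that $F(z)$ is admissible for all integers $z$ with $0<|z|<N$.*

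**Proof:** Let $u$ be the least integer with $u!\ge N$. Let $P$ be the product of the first $u$ primes, and let $w(z)$ count those of them that do not divide $z$. Since $P\ge u!\ge N$, we have $1\le w(z)\le u$ whenever $0<|z|<N$.

Let $q_j$ be the least power of $p_j$ exceeding $u^{1/r}$, so that $q_j\le p_ju^{1/r}$. Using the Chinese remainder theorem, define an additive map $\Phi:\mathbb Z[t]\to Z_m$ by

$$\Phi(t^w)\equiv\begin{cases}0&\text{if } q_j\mid w,\\ 1&\text{otherwise}\end{cases}\pmod{p_j^{e_j}},\qquad j=1,\dots,r. \tag{2}$$

Then $\Phi(1)=0$. For $1\le w\le u$ the value $\Phi(t^w)$ is admissible, because $w<q_1\cdots q_r$ cannot be divisible by every $q_j$.

We claim that

$$\Phi\big((t-1)^d\big)=0\qquad\text{for all } d\ge mu^{1/r}. \tag{3}$$

Fix $j$ and drop it from the notation. As $q$ is a power of $p$, we have $(t-1)^q\equiv t^q-1\pmod p$. Raising to the $e$-th power shows that $(t-1)^{eq}$ lies in the ideal $(t^q-1,\;p^e)$ of $\mathbb Z[t]$. So does $(t-1)^d$, since $d\ge p^eu^{1/r}\ge ep\,u^{1/r}\ge eq$. By (2), $\Phi(t^{w+q})\equiv\Phi(t^w)\pmod{p^e}$ for all $w\ge0$, so $\Phi$ vanishes modulo $p^e$ on this ideal. This holds for each $j$, which proves (3).

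Let $\omega(M)$ be the number of prime divisors of $M$, and put

$$\lambda_M=\Phi\big((t-1)^{\omega(M)}\big)\ \text{ if } M\mid P,\qquad \lambda_M=0\ \text{ otherwise.}$$

Let $\ell$ be the $u$-th prime and $L=\lfloor \ell^{\,mu^{1/r}}\rfloor$. Then $\lambda_1=0$. Also $\lambda_M=0$ for $M>L$, by (3), since a divisor of $P$ exceeding $L$ has more than $mu^{1/r}$ prime factors. The divisors of $P$ coprime to $z$ correspond to the subsets of a set of $w(z)$ primes, so

$$F(z)=\Phi\Bigg(\sum_{\substack{M\mid P\\ \gcd(M,z)=1}}(t-1)^{\omega(M)}\Bigg)=\Phi\Big(\big(1+(t-1)\big)^{w(z)}\Big)=\Phi\big(t^{w(z)}\big).$$

This is admissible for $0<|z|<N$.

Finally, $(u-1)!<N$ gives $u\log u=O(\log N)$, and hence $\log u=O(\log\log N)$. Chebyshev's estimate gives $\log\ell=O(\log u)$. Therefore

$$\log L=O\big(u^{1/r}\log u\big)=O\Big(\sqrt[r]{(u\log u)(\log u)^{r-1}}\Big)=O\Big(\sqrt[r]{\log N\,(\log\log N)^{r-1}}\Big).\qquad\square$$

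**Example 7** *Let $m=6$. Give weight 1 to each of $2,3,5,7,11$, weight 2 to each product of two of these primes, and weight 0 to all other moduli. If exactly $w$ of the five primes do not divide $z$, then $F(z)=w+2\binom w2=w^2$, which is $1,4,3,4,1$ modulo 6 for $w=1,\dots,5$. So moduli up to $L=77$ suffice for $N=2310$.*

### 2.2 The construction for every $k$

The same weights work for every $k$. We only replace the difference $i'-i$ by the Vandermonde product

$$\Delta(i_1,\dots,i_k)=\prod_{1\le s<s'\le k}(i_{s'}-i_s).$$

**Proof of Theorem 5:** Apply Lemma 6 with $N=n^{k^2}$, so that $\log N=K$. For a tuple $i\in[n]^k$ we have $|\Delta(i)|<N$, and $\Delta(i)=0$ exactly when two entries of $i$ coincide. Hence $F(\Delta(i))$ is admissible if the entries are pairwise distinct, and is 0 otherwise.

(i) The circuit is

$$G=\sum_{M=2}^{L}\lambda_M\sum_{\substack{a\in[M]^k\\ \gcd(M,\Delta(a))=1}}\ \prod_{s=1}^{k}\Bigg(\sum_{\substack{h\in[n]\\ h\equiv a_s\ (\mathrm{mod}\ M)}}x^s_h\Bigg). \tag{4}$$

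Here $\lambda_M$ is absorbed into the first linear form of each product, and products containing an empty sum are omitted.

For a fixed $M$, the monomial $x^1_{i_1}\cdots x^k_{i_k}$ occurs in the product of exactly one $a\in[M]^k$, namely the one with $a_s\equiv i_s\pmod M$ for all $s$. For this $a$ we have $\Delta(a)\equiv\Delta(i)\pmod M$, so the product is present in (4) exactly when $\gcd(M,\Delta(i))=1$. By (1), the coefficient of the monomial in $G$ is $F(\Delta(i))$. Thus $G$ is an a-strong representation of $S_n^k(x^1,\dots,x^k)$.

The circuit is homogeneous and multilinear, and it has at most $L^{k+1}$ products. Its size is at most $1+(k+1)L^{k+1}=\exp(O(k\log L))$, as required.

(ii) In (4), put $x^1=\cdots=x^k=x$ and keep only the tuples with $a_1<\cdots<a_k$. The factors of each product now use disjoint residue classes, so the circuit is still multilinear.

Fix $M$ and $i_1<\cdots<i_k$. If these indices are distinct modulo $M$, then $x_{i_1}\cdots x_{i_k}$ occurs, with coefficient 1, in the product of exactly one increasing $a$, and $\Delta(a)\equiv\pm\Delta(i)\pmod M$. If they are not distinct modulo $M$, then the monomial occurs in no product, and $M\mid\Delta(i)$. In both cases $M$ contributes $\lambda_M$ if $\gcd(M,\Delta(i))=1$, and nothing otherwise. The coefficient is again $F(\Delta(i))$, and the size bound is unchanged. $\square$

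**Proof of Corollary 4:** Take the circuit of (ii) with $k=2$, and regard each $\lambda_M$ as an integer in $\{0,\dots,m-1\}$. For each product, list $\lambda_M$ copies of the complete bipartite graph between its two residue classes. The list has at most $mL^3$ members, and the number of them containing the edge $\{i,i'\}$ is congruent to $F(i'-i)$ modulo $m$. $\square$
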